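# Factorial ratios, Catalan numbers and Lucas quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be any prime, $m$ a $p$-adic unit and $n$ a positive integer. We show that
$$\sum_{k=0}^{pn-1}\frac{\binom{2k}k}{m^k}-\varepsilon\sum_{k=0}^{n-1}\frac{\binom{2k}k}{m^k}\equiv\frac{\binom{2n-1}{n-1}}{m^{n-1}}\,u_{(p-\varepsilon)n}\quad\Big(\mathrm{mod}\ p^2n^2\tbinom{2n-1}{n-1}\mathbb Z_p\Big),$$
where $\varepsilon=\big(\frac{m^2-4m}p\big)$ and $u_k=u_k(m-2,1)$ is a Lucas sequence. This comes from an exact $p$-adic identity. We prove such an identity for every integral factorial ratio whose generating function is algebraic, at all primes outside an explicit finite set. Fermat quotients of algebraic numbers then replace the Lucas quotient. As applications, we confirm several conjectures of Z.-W. Sun, including two on sums over a residue class modulo $p-1$.

## 1. Introduction

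For $k\in\mathbb N=\{0,1,2,\ldots\}$ let $C_k=\binom{2k}k-\binom{2k}{k+1}$ be the $k$th Catalan number. Throughout, $p$ is a prime, $m\in\mathbb Z_p^\times$, and congruences are $p$-adic. Put
$$S_N=S_N(m)=\sum_{k=0}^{N-1}\frac{\binom{2k}k}{m^k}\qquad\text{and}\qquad\varepsilon=\Big(\frac{m(m-4)}p\Big),$$
with $\varepsilon=-1$ if $p=2$. Define $u_0=0$, $u_1=1$ and $u_{k+1}=(m-2)u_k-u_{k-1}$.

Sun and Tauraso [ST] found $S_{p^a}$ modulo $p$. For odd $p$ and $a\in\mathbb Z^+$, Sun [S10, Theorem 1.1] obtained
$$S_{p^a}\equiv\varepsilon^a+\varepsilon^{a-1}u_{p-\varepsilon}\pmod{p^2},\tag{1.1}$$
and in [S21] he extended this to
$$\frac{S_{pn}-\varepsilon S_n}n\equiv\frac{\binom{2n-1}{n-1}}{m^{n-1}}u_{p-\varepsilon}\pmod{p^2}.\tag{1.2}$$
He conjectured that (1.2) remains true after division by $\binom{2n-1}{n-1}$. The case $p=3$, $m=1$ of this follows from [SSZ].

Zhang and Pan [ZP] proved $S_{pn}\equiv\varepsilon S_n\pmod{p^2n^2}$ for odd $p$ and $m=1,2,3$, and asked about this modulus for general $m$. Recently Pineda Montoya [P] proved Dwork-type congruences modulo $p^2n^2$, for odd $p$, for a class of power series that includes $\sum\binom{2k}kz^k$. There the variable is moved by a special Frobenius lift; see also [Be, §2] for $n=1$.

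For sums of length $p$, Mattarei and Tauraso used finite polylogarithms to treat $S_p$ modulo $p^3$ [MT1] and $\sum\binom{hk}kz^k$ modulo $p^2$ [MT2]. Sun [S09] had studied the latter sums modulo $p$.

Our first theorem contains (1.1), (1.2) and the above congruence of Zhang and Pan.

**Theorem 1.1.** *For any prime $p$, any $m\in\mathbb Z_p^\times$ and any $n\in\mathbb Z^+$, we have*
$$S_{pn}-\varepsilon S_n\equiv\frac{\binom{2n-1}{n-1}}{m^{n-1}}\,u_{(p-\varepsilon)n}\quad\Big(\mathrm{mod}\ p^2n^2\tbinom{2n-1}{n-1}\Big).\tag{1.3}$$

**Corollary 1.1.** (i) *For all $p,m,n$ as above,*
$$\frac{S_{pn}-\varepsilon S_n}{n\binom{2n-1}{n-1}}\equiv\frac{u_{p-\varepsilon}}{m^{n-1}}\pmod{p^2}.\tag{1.4}$$

(ii) *Let $m$ be an integer prime to $p$. Then $S_{p^a}\equiv\varepsilon S_{p^{a-1}}\pmod{p^{2a}}$ for all $a\in\mathbb Z^+$ if and only if $m\in\{1,2,3\}$.*

(iii) *If $p>3$ and $m\in\{2,3\}$, then there is $\varrho\in\mathbb Z_p$ such that for all $n\in\mathbb Z^+$,*
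$$\frac{m^{n-1}(S_{pn}-\varepsilon S_n)}{n^2\binom{2n-1}{n-1}}\equiv S_p-\varepsilon+\varrho p^3(n-1)\pmod{p^4}.\tag{1.5}$$

*Remark* 1.1. Parts (i) and (iii) confirm Conjectures 5.1 and 5.2(ii) of [S21]. Since $S_5(2)-1=75/8$, (1.5) shows that for $p=5$ and $m=2$ the modulus in (1.3) is exact for every $n$.

To go beyond central binomial coefficients we need some notation. The letter $U$ denotes the ring of integers of a finite unramified extension of $\mathbb Q_p$, and $\sigma$ is its Frobenius automorphism.

Call a $\mathbb Z_p$-algebra $\mathcal O$ *mild* if it is a finite product of rings $U$ and, when $p$ is odd, rings $U[\pi]/(\pi^2-\delta)$ with $\delta\in pU$. We define $\sigma$ on $\mathcal O$ factor by factor, with $\sigma(g_0+g_1\pi)=\sigma(g_0)$ for $g_0,g_1\in U$. This imitates the rule $\sqrt\Delta\mapsto(\frac\Delta p)\sqrt\Delta$. Linear maps on $\mathcal O$ are extended to $\mathcal O[1/p]$.

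For $g\in\mathcal O^\times$ put $\log g=k^{-1}\log g^k$, where $k\ge1$ and $g^k\equiv1\pmod p$. If $p$ is odd and $g\in U^\times$, then
$$(p-\sigma)\log g\equiv g^p/\sigma(g)-1\pmod{p^2},$$
which is $p$ times the Fermat quotient of $g$.

For a $p$-adically complete ring $R$, let $R\langle X\rangle$ be the ring of power series whose coefficients tend to $0$. We call the elements of $pR+p^2XR\langle X\rangle$ *admissible*.

**Theorem 1.2.** *Let $0<b<h$ be integers with $p\nmid\gcd(b,h)$, and let $c_k=\binom{hk}{bk}$. Put $y=1-x$ and*
$$\mathcal O=\mathbb Z_p[x]/(mx^by^{h-b}-1),\qquad T_{N,d}=\sum_{0\le j\le bN+d}\binom{hN}jx^jy^{hN-j}.$$
*Let $T_N=T_{N,0}$ and $\lambda=(h-b)\log y$. Define $\tau:\mathcal O\to\mathbb Z_p$ by $\tau(g)=g(0)-g(1)$ for $\deg g<h$. Then $\mathcal O$ is mild, and for all $d\in\mathbb Z$,*
$$\sum_{k=0}^{N-1}\frac{\binom{hk}{bk+d}}{m^k}=\tau\big((y/x)^d(T_{N,d}-T_{0,d})\big).\tag{1.6}$$
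*If $p$ is odd, there is an admissible $K\in\mathcal O\langle X\rangle$ such that*
$$T_{pn}=\sigma(T_n)+\frac{nc_n}{m^n}K(n)\quad(n\in\mathbb Z^+),\qquad K(0)=(p-\sigma)\lambda.\tag{1.7}$$
*If $p=2$, then (1.7) holds for even $n$ with some $K\in2\mathcal O[[X]]$, and $T_{2n}-\sigma(T_n)\in2nc_n\mathcal O$ for all $n$.*

Note that $T_{N,d}-T_N$ has at most $|d|$ terms, so every shift $d$ is covered.

Now consider any sequence of integers of the form
$$c_k=\frac{(a_1k)!\cdots(a_\kappa k)!}{(b_1k)!\cdots(b_{\kappa+1}k)!},\qquad a_i,b_j\in\mathbb Z^+,\quad\sum a_i=\sum b_j.\tag{1.8}$$
By Rodriguez-Villegas [RV], these are exactly the nontrivial factorial ratios with $\sum a_i=\sum b_j$ for which $F=\sum_{k\ge0}c_kz^k$ is algebraic. Delaygue and Rivoal [DR, Theorem 2 and the remarks after it] proved that for some $e\in\mathbb Z^+$,
$$\eta:=z^e\exp\Big(e\sum_{k\ge1}\frac{c_k}kz^k\Big)\in\mathbb Q(z,F).$$
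Let $D=[\mathbb Q(z,F):\mathbb Q(z)]$ and let $\operatorname{Tr}$ be the trace of this extension. Both are unchanged by extension of constants, since $F\in\mathbb Q[[z]]$. Let $r$ be the degree of the numerator of the rational function $c_{k+1}/c_k$ in lowest terms. Put
$$M=\frac{\prod a_i^{a_i}}{\prod b_j^{b_j}}\qquad\text{and}\qquad t_N=-1+Nc_N\sum_{k\ge0}\frac{c_kz^{N+k}}{N+k}\quad(N\in\mathbb Z^+).$$
Here is our main result.

**Theorem 1.3.** *Let $c_k$ be as in (1.8). Suppose that $p>r+1$ and $\operatorname{ord}_pM=0$; this holds whenever $p>\sum a_i$. Let $\mathcal A$ be the integral closure of $\mathbb Z_p[z^{\pm1}]$ in $\mathbb Q_p(z,F)$. Then $t_N\in\mathcal A[1/p]$ and $\eta\in\mathcal A^\times$.*

*For every $m\in\mathbb Z_p^\times$ the algebra $\mathcal O=\mathcal A/(mz-1)$ is mild, and*
$$\tau(g)=-\frac rD\operatorname{Tr}(Fg)\Big|_{z=1/m}$$
*defines a linear map $\mathcal O\to\mathbb Z_p$. Let $T_N$ be the image of $t_N$ in $\mathcal O[1/p]$, and let $\lambda=e^{-1}\log\eta\in\mathcal O[1/p]$. Then*
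$$\sum_{k=0}^{N-1}\frac{c_k}{m^k}=\tau(T_N),$$
*and (1.7) holds with an admissible $K\in\mathcal O\langle X\rangle$.*

**Corollary 1.2.** *In Theorem 1.2 with $p$ odd, and in Theorem 1.3, we have for all $n,a\in\mathbb Z^+$*
$$\sum_{k=0}^{pn-1}\frac{c_k}{m^k}\equiv\tau(\sigma T_n)+\frac{nc_n}{m^n}\tau\big((p-\sigma)\lambda\big)\pmod{p^2n^2c_n},\tag{1.9}$$
$$\sum_{k=0}^{p^a-1}\frac{c_k}{m^k}\equiv\tau(\sigma^aT_1)+\frac{c_1}m\tau\big(\sigma^{a-1}(p-\sigma)\lambda\big)\pmod{p^2}.\tag{1.10}$$

*Remark* 1.2. (i) The functions $t_1$ and $\eta$ do not depend on $p$, so (1.10) is a closed form of the same kind as (1.1). For $c_k=\binom{2k}k$, Theorem 1.3 applies to all odd primes. For Chebyshev's ratio $(30k)!\,k!/((15k)!(10k)!(6k)!)$ we have $r=8$ and $M=2^{14}3^95^5$, so it applies to all $p\ge11$. At the excluded primes we prove nothing beyond Theorem 1.2.

(ii) Take $h=3$, $b=1$ and $m=8$ in Theorem 1.2. Then $y$ takes the values $1/2$ and $(1\pm\sqrt5)/4$, to which $\tau$ gives the weights $-2$ and $1\pm3/\sqrt5$, and $T_1=y^3+3/8$. For $p\ne2,5$, (1.10) becomes
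$$\sum_{k=0}^{p^a-1}\frac{\binom{3k}k}{8^k}\equiv\frac14+\frac34\Big(\frac{p^a}5\Big)\Big(1+3\,\mathrm{Fib}_{p-(\frac p5)}\Big)\pmod{p^2},$$
where $\mathrm{Fib}_k$ is the $k$th Fibonacci number.

As an application, we prove Conjectures 1.2 and 1.3 of [S10]. Fix $v\in\mathbb Z$. For $a\in\mathbb N$, let $\Sigma_a$ and $\Sigma_{a,d}$ be the sums of $C_k$ and of $\binom{2k}{k+d}$, respectively, over all $k\equiv v\pmod{p-1}$ with $p^a\le k<p^{a+2}$. Below, $\delta_{i,j}$ is the Kronecker delta.

**Theorem 1.4.** *Let $p$ be any prime.*

(i) *We have $p^{(1+\delta_{p,2})(a+1)}\mid\Sigma_a$, and the residue of*
$$\Sigma_a/p^{(1+\delta_{p,2})(a+1)}+p(\delta_{p^a,2}+\delta_{p^a,3})$$
*modulo $p^2$ is the same for all $a\ge1$.*

(ii) *For $0\le d\le p$ we have $p^a\mid\Sigma_{a,d}$, and the residue of $\Sigma_{a,d}/p^a$ modulo $p$ is the same for all $a\ge1$. For $d\in\{0,1\}$,*
$$\operatorname{ord}_p\Sigma_{a,d}\ge\begin{cases}2a+2+\delta_{d,0}(1-\delta_{a,0})&\text{if }p=2,\\ a+1+\delta_{d,1}(1-\delta_{a,1})&\text{if }p=3\text{ and }a\ge1.\end{cases}$$

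Section 2 gives elementary proofs of Theorems 1.1 and 1.2 and Corollary 1.1. Theorem 1.3 and Corollary 1.2 are proved in Section 3, and Theorem 1.4 in Section 4.

## 2. Proofs of Theorems 1.1 and 1.2

If $p$ is odd, then $p^k/k!$ lies in $p^2\mathbb Z_p$ for $k\ge2$ and tends to $0$. So $w^X=\exp(X\log w)$ lies in $1+pXR\langle X\rangle$ for $w\in1+pR$. Multiplication by any element of $1+pXR\langle X\rangle$ preserves admissibility and constant terms.

Write $A^{\underline i}=A(A-1)\cdots(A-i+1)$, and for $A,B\in\mathbb N$ and $y=1-x$ put
$$\Theta(A,B;x)=\sum_{j=0}^A\binom{A+B}jx^jy^{A+B-j}=[t^A]\frac{(xt+y)^{A+B}}{1-t}.$$
The next lemma uses Dwork's device of expanding a $p$th power around its Frobenius image.

**Lemma 2.1.** *Let $x,y\in U^\times$ with $x+y=1$, and put $x'=\sigma(x)$ and $y'=\sigma(y)$. Let*
$$R(t)=(xt+y)^p-x't^p-y',\qquad\rho_{ij}=[t^{pi}]\frac{R(t)^{i+j}}{1-t}\in p^{i+j}U.$$
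*Then*
$$\Theta(pA,pB;x)-\Theta(A,B;x')=\binom{A+B}Ax'^Ay'^B\sum_{i\ge0,\,j\ge1}\frac{\rho_{ij}}{(i+j)!}\cdot\frac{A^{\underline i}B^{\underline j}}{x'^iy'^j}.$$

*Proof.* Clearly $R(t)\in pU[t]$. Divide the identity
$$(xt+y)^{p(A+B)}=\sum_{k=0}^{A+B}\binom{A+B}kR(t)^k(x't^p+y')^{A+B-k}$$
by $1-t$ and take the coefficient of $t^{pA}$. The term $k=0$ gives $\Theta(A,B;x')$.

Let $k\ge1$. As $R(1)=0$, the quotient $R^k/(1-t)$ is a polynomial of degree less than $pk$. Only its monomials $t^{pi}$ with $0\le i<k$ contribute. With $j=k-i$, the contribution is
$$\rho_{ij}\binom{A+B}k\binom{A+B-k}{A-i}x'^{A-i}y'^{B-j}=\rho_{ij}\binom{A+B}A\frac{A^{\underline i}B^{\underline j}}{k!}x'^{A-i}y'^{B-j}.$$
The right side vanishes if $k>A+B$. Summing gives the lemma. ∎

The following fact is classical in terms of Morita's gamma function. We include a proof.

**Lemma 2.2.** *Let $p$ be odd and let $c_k$ be as in (1.8). There is $\gamma\in1+p^2X^2\mathbb Z_p\langle X\rangle$ with $c_{pn}=\gamma(n)c_n$ for all $n\in\mathbb N$. Moreover $\gamma(X)\gamma(-X)=1$.*

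*Proof.* Repeat the last computation with $R=(1+t)^p-t^p-1$ and without the factor $1/(1-t)$. This gives
$$\binom{pA+pB}{pA}\Big/\binom{A+B}A=1+\sum_{i,j\ge1}\frac{[t^{pi}]R^{i+j}}{(i+j)!}A^{\underline i}B^{\underline j}.$$
Now $c_k$ is a quotient of two multinomial coefficients, and $1+p^2X^2\mathbb Z_p\langle X\rangle$ is a group. So $\gamma$ exists.

Let $\Pi(n)$ be the product of the integers in $[1,pn]$ prime to $p$. It has an even number of factors, so $\Pi(n+n')\equiv\Pi(n)\Pi(n')\pmod{p^l}$ whenever $p^l\mid n+n'$. Since $\gamma(n)=\prod\Pi(a_in)/\prod\Pi(b_jn)$, we get $\gamma(n)\gamma(p^l-n)\equiv\gamma(p^l)\pmod{p^l}$. Letting $l\to\infty$ gives $\gamma(n)\gamma(-n)=1$ for all $n\in\mathbb N$, hence identically. ∎

For odd $p$, call $(T_N;\lambda)$ a *Frobenius pair* if (1.7) holds with an admissible $K$. The next lemma handles all ramified factors.

**Lemma 2.3.** *Let $p$ be odd, $c_k$ as in (1.8), $e\in\mathbb Z^+$, and $\mathcal O=U[\pi]/(\pi^2-\delta)$ with $\delta\in pU$. Suppose that $z,\eta\in U[[s]]^\times$ and $t_N\in U[[s]][1/p]$ satisfy*
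$$mz-1\in(s^2-\delta)U[[s]],\qquad\omega:=\frac1{e\eta}\frac{d\eta}{ds}\in U[[s]],\qquad\frac{dt_N}{ds}=Nc_Nz^N\omega.$$
*If $(t_N(0);e^{-1}\log\eta(0))$ is a Frobenius pair over $U$, then $(t_N(\pi);e^{-1}\log\eta(\pi))$ is one over $\mathcal O$.*

*Proof.* Write $(mz-1)^j\omega=\sum_lw_{jl}s^l$. Then $\operatorname{ord}_pw_{jl}\ge\max(0,j-\lfloor l/2\rfloor)$. Put
$$J(X)=\sum_{j,l\ge0}\binom Xj\frac{w_{jl}\pi^{l+1}}{l+1}=J_0(X)+\pi J_1(X),$$
where $J_0$ collects the terms with $l$ odd. We bound the orders of the coefficients of each term.

For $l=2k-1$ and $j=0$ the order is at least $k-\operatorname{ord}_pk\ge1$. For $l=2k-1$ and $j\ge1$, put $\mu=\max(k,j+1)$; the order is at least
$$\mu-\frac{\mu-2}2-\log_3\mu>1.$$
For $l=2k$, put $\mu=\max(k,j)$; the contribution to $J_1$ has order at least
$$\frac\mu2-\log_3(2\mu+1)>-1.$$
The orders are integers and these bounds tend to infinity. Hence $J_0$ is admissible and $J_1\in U\langle X\rangle$.

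Integrating from $0$ to $\pi$ gives
$$t_N(\pi)=t_N(0)+\frac{Nc_N}{m^N}J(N),\qquad J(0)=\frac{\log\eta(\pi)-\log\eta(0)}e.$$
Let $K_0$ be the series belonging to the pair at $s=0$. Then (1.7) holds at $s=\pi$ with
$$K(X)=K_0(X)+p\,\gamma(X)\,(m^{1-p})^XJ(pX)-\sigma(J_0)(X),$$
and all three summands are admissible. ∎

*Proof of Theorem 1.2.* Put $z=x^by^{h-b}$ and $W=mz-1$. The leading coefficient of $W$ is $\pm m$, and
$$W'=mx^{b-1}y^{h-b-1}(b-hx).$$
A multiple root of $W$ modulo $p$ satisfies $hx=b$ and $x\ne0,1$. As $p\nmid\gcd(b,h)$, this forces $p\nmid hb(h-b)$, so $p$ is odd. That root is $b/h$, and it is exactly double. By Hensel's lemma, $\mathcal O$ is mild.

Next we prove (1.6), which for $h=2$ is essentially [ST, (2.1)]. Both sides are Laurent polynomials in $m$, so we may assume that $W$ has simple roots. The residue theorem for $g/(xyW)$ gives
$$\tau(g)=\sum_{W(x)=0}\frac{g(x)}{b-hx}.$$
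Let $f=(1+t)^h/t^b$. The roots of $f=m$ are the numbers $x/y$, and partial fractions give
$$\sum_{k=0}^{N-1}\Big(\frac fm\Big)^k=\Big(\Big(\frac fm\Big)^N-1\Big)\sum_{W(x)=0}\frac1{(b-hx)(1-ty/x)}.$$
Since
$$[t^d]\frac{(f/m)^N}{1-ty/x}=(y/x)^dT_{N,d},$$
we obtain (1.6).

Now let $\xi\in U$ with $W(\xi)\equiv0\pmod p$, and put $w=m\sigma(z(\xi))\in1+pU$. Apply Lemma 2.1 with $x=\xi$, $A=bn$ and $B=(h-b)n$. It gives $T_{pn}(\xi)=\sigma(T_n(\xi))+nc_nm^{-n}K_\xi(n)$, where
$$K_\xi(X)=\frac{w^X}X\sum_{i\ge0,\,j\ge1}\frac{\rho_{ij}}{(i+j)!}\cdot\frac{(bX)^{\underline i}\,((h-b)X)^{\underline j}}{x'^iy'^j}.\tag{2.1}$$
The terms of this sum with $i+j=k$ form a polynomial of degree at most $k$ in $(p^k/k!)XU[X]$. Those with $i\ge1$ are divisible by $X^2$, and $\rho_{0j}=(y^p-y')^j$. Hence
$$K_\xi(0)=(h-b)\log(y^p/y').$$

Let $p$ be odd. Then $K_\xi$ is admissible. For a factor $U$ of $\mathcal O$, take $\xi$ to be the image of $x$. For a ramified factor $\mathbb Z_p[x]/((x-\xi)^2-\delta)$, apply Lemma 2.3 with $s=x-\xi$, $\eta=y^{h-b}$ and $e=1$. This is allowed because
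$$\frac{dT_N}{dx}=-\frac{(h-b)Nc_Nz^N}y.$$
So (1.7) holds in every factor.

If $p=2$, all factors are unramified and $w=1$. The terms of (2.1) with $i+j=k$ lie in the ideal $2(2,X)^{\lceil k/2\rceil-1}$ of $U[X]$. Thus (2.1) converges in $2U[[X]]$, and it may be evaluated termwise at even $n$. At any $n\in\mathbb Z^+$ the termwise values lie in $2U$, and almost all vanish. This concludes the proof. ∎

*Proof of Theorem 1.1.* Take $h=2$ and $b=1$. Then $\tau(1)=0$, $\tau(x)=-1$ and $S_N=\tau(T_N)$. According as $\varepsilon=1,-1,0$, we have $\sigma(x)=x,\ 1-x,\ 1/2$. So $\tau\sigma=\varepsilon\tau$.

Put $\Phi=\frac2m\tau(K)$ and $\ell=\Phi(0)$. By (1.7),
$$S_{pn}-\varepsilon S_n=\frac{n\binom{2n-1}{n-1}}{m^{n-1}}\Phi(n),\qquad\Phi(n)\equiv\ell\pmod{p^2n}.\tag{2.2}$$
For $p=2$ we have $\Phi\in4\mathbb Z_2[[X]]$. If also $n$ is odd, then (2.2) holds with $\Phi(n)$ read as a suitable element of $4\mathbb Z_2$.

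The element $\alpha=x/y=mx-1=1/(my^2)$ satisfies $\alpha^2=(m-2)\alpha-1$. Therefore
$$u_k=-\frac{\tau(\alpha^k)}m,\qquad\ell=\frac2m(p-\varepsilon)\tau(\log y)=-\frac{\tau(\log\alpha^{p-\varepsilon})}m.$$
If $\varepsilon\neq0$, then $\alpha^p\equiv\sigma(\alpha)=\alpha^\varepsilon\pmod p$. If $\varepsilon=0$, then $(\alpha-1)^2\equiv0\pmod p$. In both cases $\alpha^{p-\varepsilon}\equiv1\pmod p$. For odd $p$, expanding $\exp(n\log\alpha^{p-\varepsilon})$ yields
$$u_{(p-\varepsilon)n}\equiv n\ell\pmod{p^2n^2}.\tag{2.3}$$
For $p=2$ we have $\alpha^3=(m-1)(m-3)\alpha-(m-2)\equiv\pm1\pmod4$. The same expansion gives $u_{3n}\equiv(\pm1)^nn\ell\pmod{4n^2}$. As $4\mid\ell$, (2.3) holds again.

Combining (2.2) and (2.3) we get (1.3). ∎

*Proof of Corollary 1.1.* Part (i) follows from (2.2) and the case $n=1$ of (2.3).

Since $\binom{2p^a-1}{p^a-1}$ is a $p$-adic unit, (2.2) shows that the congruences in (ii) hold for all $a$ exactly when $\ell=0$. For $m=4$ we have $u_k=k$, so $\ell=p$. Otherwise
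$$\ell=\frac{2(p-\varepsilon)\log\alpha_0}{\alpha_0-\alpha_0^{-1}},$$
where $\alpha_0$ is a root of $t^2-(m-2)t+1$. This vanishes exactly when $\alpha_0$ is a root of unity, that is, when $m\in\{1,2,3\}$.

In (iii), $\mathcal O$ is unramified and $\ell=0$. For $p\ge5$ we have $\operatorname{ord}_p(p^k/k!)\ge\min(k,4)$. So (2.1) with $w=1$ gives $\Phi(X)/X\equiv\Phi_1+\varrho p^3X\pmod{p^4}$ for some $\Phi_1,\varrho\in\mathbb Z_p$. As $\Phi(1)=S_p-\varepsilon$, (1.5) follows. ∎

## 3. Proof of Theorem 1.3

Let $\theta=z\,d/dz$, so that $\theta t_N=Nc_Nz^NF$ and $\theta\eta=eF\eta$. After cancellation,
$$\frac{c_{k+1}}{c_k}=\frac{MP(k)}{Q(k+1)},\qquad P(X)=\prod_{i=1}^r(X+\alpha_i),\quad Q(X)=X\prod_{j=1}^{r-1}(X-\beta_j).$$
The lists $(\alpha_i)$ and $(\beta_j)$ are disjoint. Each is made up of full sets of reduced fractions in $(0,1)$ with a given denominator, and $1\le r\le\sum a_i-\kappa$. The symmetry $\alpha\mapsto1-\alpha$ of the lists gives
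$$P(-N-1)=(-1)^rP(N),\qquad(N+1)Q(-N)=(-1)^rNQ(N+1).\tag{3.1}$$

The operator $\mathcal L=Q(\theta)-MzP(\theta)$ annihilates $F$. We use the following facts from [BH, §§2–3].

- Its exponents are $0,\beta_1,\ldots,\beta_{r-1}$ at $0$, the $\alpha_i$ at $\infty$, and $0,1,\ldots,r-2,-\frac12$ at $1/M$. It has no other singularities.
- Its monodromy group $H$ is irreducible. By Levelt's theorem, $H$ is conjugate to a subgroup of $\mathrm{GL}_r(\mathbb Z)$.

The $D$ conjugates $f$ of $F$ form an $H$-orbit which spans the solution space, so $H$ is finite. Hence the local monodromy at $1/M$ has order $2$, and every prime factor of $|H|$ is at most $r+1$.

**Lemma 3.1.** *We have $t_N\in\mathbb Q(z,F)$, with no poles over $z\ne\infty$, and*
$$\operatorname{Tr}(Ft_N)=-\frac Dr\sum_{k=0}^{N-1}c_kz^k.$$

*Proof.* We have $z^N\mathcal L=Q(\theta-N)z^N-MP(\theta-N-1)z^{N+1}$. Therefore
$$MP(-N-1)z^{N+1}F-Q(-N)z^NF=\theta(\mathcal E_NF)$$
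with $\mathcal E_N\in z^N\mathbb Q[z][\theta]$, where $\mathcal E_0F$ has constant term $Q'(0)=(-1)^{r-1}Q(1)$.

As $MP(-1)=(-1)^rc_1Q(1)$, we get $\mathcal E_0F=(-1)^rQ(1)t_1$. For $N\ge1$, (3.1) shows that the left side above is a nonzero rational multiple of $\theta(t_{N+1}-t_N)$. Both $t_{N+1}-t_N$ and $\mathcal E_NF$ vanish at $0$. By induction, $t_N=\mathcal D_NF$ for some $\mathcal D_N\in\mathbb Q[z][\theta]$.

The conjugates of $t_N$ are the functions $\mathcal D_Nf$, and $\theta\mathcal D_Nf=Nc_Nz^Nf$. Consider them at the three singular points.

- At $1/M$ we have $f=O(|1-Mz|^{-1/2})$, so $\mathcal D_Nf$ is bounded.
- At $\infty$ we have $f=o(1)$ and $\mathcal D_Nf=O(z^N)$.
- At $0$ the constant term of $\mathcal D_Nf$ is $t_N(0)f(0)$, so $\mathcal D_Nf=-f(0)+O(z^N)$.

Thus the rational function $\operatorname{Tr}(Ft_N)=\sum_ff\,\mathcal D_Nf$ is a polynomial of degree less than $N$, and it equals $-\sum_ff(0)f+O(z^N)$.

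It remains to show that $\sum_ff(0)f=(D/r)F$. Take an $H$-invariant nondegenerate symmetric bilinear form on the solution space. The fixed space of the local monodromy at $0$ is spanned by $F$. The other eigenspaces are orthogonal to $F$ and consist of solutions vanishing at $0$. So we may normalize $\langle F,F\rangle=1$, and then $f(0)=\langle f,F\rangle$. The map $g\mapsto\sum_f\langle f,g\rangle f$ commutes with $H$ and has trace $D$. By Schur's lemma it is the scalar $D/r$. ∎

From now on $p$ is as in Theorem 1.3. In particular $p$ is odd and $p\nmid|H|$.

**Lemma 3.2.** (i) *$\mathcal A$ is smooth over $\mathbb Z_p$, finite flat over $\mathbb Z_p[z^{\pm1}]$, and étale over it away from $1-Mz=0$. Its ramification indices modulo $p$ are at most $2$. Also $\mathcal A\subset\mathbb Z_p((z))$, and the map $\mathcal A/p\mathcal A\to\mathbb F_p((z))$ is injective.*

(ii) *We have $t_N\in\mathcal A[1/p]$, $(1-Mz)F\in\mathcal A$, $\eta\in\mathcal A^\times$, $F\,dz/z\in\Omega^1_{\mathcal A/\mathbb Z_p}$ and $\operatorname{Tr}(F\mathcal A)\subset\mathbb Z_p[z^{\pm1}]$.*

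*Proof.* (i) Let $V$ be the ring of integers of $\mathbb Q_p^{\rm ur}$. We use Grothendieck's specialization theorem [G, Exp. XIII, §2] in the following form (see also [B]).

*Suppose that a connected cover of $\mathbb P^1$ over $\overline{\mathbb Q}_p$ is branched only at $V$-points that are distinct modulo $p$, and that its monodromy group has order prime to $p$. Then it comes from a finite flat cover $\mathcal X\to\mathbb P^1_V$, with $\mathcal X$ smooth over $V$ and with connected special fibre. This cover is étale off those points and tamely ramified along them, with the same indices in both fibres.*

Apply this to $\overline{\mathbb Q}_p(z,F)$, whose branch points lie among $0,1/M,\infty$. Expansion in powers of $z$ defines an unramified point over $z=0$. The cover is étale at its specialization, so it is a $V$-point. Hence the coordinate ring $\mathcal A'$ of $\mathcal X$ over $z\neq0,\infty$ lies in $V((z))$. As the special fibre is irreducible, $\mathcal A'/p\mathcal A'$ injects into $\overline{\mathbb F}_p((z))$.

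The function field of $\mathcal X$ and the field $\mathbb Q_p^{\rm ur}(z,F)$ both lie in $\mathbb Q_p^{\rm ur}((z))$, and they generate the same field over $\overline{\mathbb Q}_p$. Taking Galois invariants shows that they are equal. Normalization commutes with unramified base change, so $\mathcal A'=\mathcal A\otimes V$. Part (i) follows by descent.

(ii) By (i), $p$ is a prime element of $\mathcal A$ and $\mathcal A=\mathcal A[1/p]\cap\mathbb Z_p((z))$. The functions $t_N$ and $(1-Mz)F$ have no poles over $z\ne0,\infty$. Nor do $\eta^{\pm1}$, since the conjugates of $\eta$ have the form $\exp(e\int f\,dz/z)$. So all of these lie in $\mathcal A[1/p]$, and $(1-Mz)F\in\mathcal A$.

It follows that $p^l\eta\in\mathcal A^\times$ for some $l\in\mathbb Z$. The lowest coefficient of $\eta$ is $1$, so $l=0$.

Both $eF\,dz/z=d\eta/\eta$ and $(1-Mz)F\,dz/z$ lie in the locally free module $\Omega^1_{\mathcal A/\mathbb Z_p}$. Since $1-Mz$ is not a zero divisor modulo $p$, so does $F\,dz/z$.

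Finally, let $g\in\mathcal A$. Then $(1-Mz)\operatorname{Tr}(Fg)\in\mathbb Z_p[z^{\pm1}]$, and $\operatorname{Tr}(Fg)$ has no pole at $1/M$. This gives the last assertion. ∎

**Lemma 3.3.** *Let $\nu:\mathcal A\to U$ be a surjective $\mathbb Z_p$-algebra homomorphism with $m\nu(z)\equiv1\pmod p$. Then $(\nu(t_N);e^{-1}\log\nu(\eta))$ is a Frobenius pair over $U$.*

*Proof.* Let $\widehat{\mathcal A}\subset\mathcal B\subset\Lambda$ be the $p$-adic completions of $\mathcal A$, $\mathcal A[1/(1-Mz)]$ and $\mathbb Z_p((z))$. By Lemma 3.2 the inclusions are injective modulo $p$. So each ring is closed in the next, and $\mathcal B\cap\widehat{\mathcal A}[1/p]=\widehat{\mathcal A}$. By étaleness, $\mathcal B$ is stable under $\theta$ and under the substitution $\phi_0:z\mapsto z^p$. We proceed in three steps.

(i) *An identity of power series.* For $j\ge1$ we have
$$F_j:=\sum_{p\nmid k}\frac{c_k}{k^j}z^k=\lim_{l\to\infty}\theta^{(p-1)p^l-j}F\in\mathcal B.$$
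This way of inverting $\theta$ is familiar from Serre's theory of $p$-adic modular forms. By Lemma 2.2,
$$\Gamma(X,Y):=\frac{\gamma(X)\gamma(Y)-1}{X+Y}\in p^2\mathbb Z_p\langle X,Y\rangle,\qquad\Gamma(0,0)=0.$$
Split the series $t_{pn}$ according as $p$ divides the summation index or not. This gives
$$t_{pn}-\phi_0(t_n)=nc_nz^{pn}\Big(\sum_{k\ge0}\Gamma(n,k)c_kz^{pk}+p\gamma(n)\sum_{p\nmid k}\frac{c_kz^k}{k+pn}\Big).$$
The bracket equals $K_1(n)$, where
$$K_1(X)=\phi_0\big(\Gamma(X,\theta)F\big)+p\gamma(X)\sum_{j\ge0}(-pX)^jF_{j+1}$$
is admissible over $\mathcal B$. Its constant term is
$$K_1(0)=p\sum_{k\ge1}\frac{c_k}kz^k-\sum_{k\ge1}\frac{c_k}kz^{pk}=\frac1e\log\frac{\eta^p}{\phi_0(\eta)}.$$

(ii) *A Frobenius lift adapted to $\nu$.* Let $\mathfrak a$ be the kernel of $\nu$ on $\widehat{\mathcal A}$. Then $\widehat{\mathcal A}/p\mathfrak a$ is the fibre product of $\widehat{\mathcal A}/p\widehat{\mathcal A}$ and $U$ over $U/pU$. So $g\mapsto(g^p,\sigma\nu(g))$ is a homomorphism $\mathcal A\to\widehat{\mathcal A}/p\mathfrak a$. By smoothness it lifts successively to every $\widehat{\mathcal A}/p^l\mathfrak a$. We obtain an endomorphism $\phi$ of $\widehat{\mathcal A}$ with
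$$\phi(g)\equiv g^p\pmod p\qquad\text{and}\qquad\nu\phi=\sigma\nu.$$

Extend $\phi$ to $\mathcal B$ and put $\mu=\log(\phi(z)/z^p)\in p\widehat{\mathcal A}$. The usual Taylor formula
$$\phi(g)=\sum_{j\ge0}\frac{\mu^j}{j!}\phi_0(\theta^jg)\qquad(g\in\mathcal B)$$
holds by étaleness, because both sides are Frobenius lifts and they agree on $z$. Put
$$K_2(X)=\sum_{j\ge1}\frac{\mu^j}{j!}\phi_0\big((X+\theta)^{j-1}F\big),$$
which is admissible over $\mathcal B$. For $j\ge1$ we have $\theta^jt_n=nc_nz^n(n+\theta)^{j-1}F$, and also $\theta\eta/\eta=eF$. Hence
$$\phi(t_n)-\phi_0(t_n)=nc_nz^{pn}K_2(n),\qquad\log\frac{\phi(\eta)}{\phi_0(\eta)}=eK_2(0).$$
So the admissible series $K_3=K_1-K_2$ satisfies
$$t_{pn}-\phi(t_n)=nc_nz^{pn}K_3(n),\qquad K_3(0)=\frac1e\log\frac{\eta^p}{\phi(\eta)}.\tag{3.2}$$

(iii) *Specialization.* By (3.2), $K_3(n)\in\mathcal B\cap\widehat{\mathcal A}[1/p]=\widehat{\mathcal A}$ for all $n\in\mathbb Z^+$. Write $K_3=\sum g_iX^i$. Then
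$$g_i=\lim_{l\to\infty}p^{-li}\Big(K_3(p^l)-\sum_{j<i}g_jp^{lj}\Big).$$
By induction on $i$, every term of this sequence lies in $\mathcal B\cap\widehat{\mathcal A}[1/p]$, so $g_i\in\widehat{\mathcal A}$. Thus $K_3$ is admissible over $\widehat{\mathcal A}$, and we may apply $\nu$ to (3.2). Since $m\nu(z)^p\equiv1\pmod p$, we get (1.7) with
$$K=(m\nu(z)^p)^X\,\nu(K_3).\qquad∎$$

*Proof of Theorem 1.3.* The assertions on $t_N$, $\eta$ and $\tau$ follow from Lemmas 3.1 and 3.2, because $D$ divides $|H|$ and so is prime to $p$.

The algebra $\mathcal O$ is the product of the rings $\widehat{\mathcal A}_{\mathfrak m}/(mz-1)$, where $\mathfrak m$ runs over the maximal ideals containing $p$ and $mz-1$, and $\widehat{\mathcal A}_{\mathfrak m}$ is the completed local ring. By smoothness, $\widehat{\mathcal A}_{\mathfrak m}=U[[s]]$ for some $U$. Modulo $p$, the series $mz-1$ has order $1$ or $2$ in $s$. By Weierstrass preparation and a translation of $s$, we may assume that it is a unit times $s$, or a unit times $s^2-\delta$ with $\delta\in pU$. So $\mathcal O$ is mild.

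Let $\nu:\mathcal A\to U$ be given by $s\mapsto0$. It is surjective by Nakayama's lemma. In the first case, Lemma 3.3 gives (1.7) in this factor. In the second case we combine Lemma 3.3 with Lemma 2.3, whose hypotheses hold by Lemma 3.2(ii). This completes the proof. ∎

*Proof of Corollary 1.2.* We have $K(n)\equiv K(0)\pmod{p^2n\mathcal O}$, so applying $\tau$ to (1.7) gives (1.9). Also, modulo $p^2\mathcal O$,
$$T_p\equiv\sigma T_1+\frac{c_1}mK(0)\qquad\text{and}\qquad T_{p^{j+1}}\equiv\sigma T_{p^j}\quad(j\ge1).$$
Iterating and applying $\tau$ gives (1.10). ∎

## 4. Proof of Theorem 1.4

Put $B_a=\binom{2p^a-1}{p^a-1}$. For odd $p$, Lemma 2.2 gives
$$B_{a+1}\equiv B_a\pmod{p^{2a+2}},\qquad B_a\equiv1\pmod{p^2}.\tag{4.1}$$

**Lemma 4.1.** *Let $p\ge5$ and $m\equiv4\pmod p$. Then $S_{p^a}/p^a$ lies in $\mathbb Z_p$, and its residue modulo $p^2$ is the same for all $a\ge1$.*

*Proof.* Let $w=4/m-1$ and
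$$I_N=\int_0^1(1+wt^2)^{N-1}dt=\sum_j\binom{N-1}j\frac{w^j}{2j+1}.$$
Differentiating $t(1+wt^2)^N$ gives $(2N+1)I_{N+1}-2NI_N=(4/m)^N$. By induction,
$$S_N=N\binom{2N-1}{N-1}4^{1-N}I_N.$$
Let $N=p^a$. Then $4^{1-N}\equiv4^{1-p}\pmod{p^2}$. The number $w^j/(2j+1)$ lies in $p\mathbb Z_p$ for $j=1,2$ and in $p^2\mathbb Z_p$ for $j\ge3$. Also $\binom{N-1}j\equiv(-1)^j\pmod p$ for $j\le2$. Now use (4.1). ∎

**Lemma 4.2.** *Let $p=2$, $m=1$ and $N=2^a$ with $a\ge1$. Then*
$$B_{a+1}-B_a\equiv8N^2\delta_{a,1}\pmod{16N^2},\qquad S_{2N}+S_N\equiv8N^2\pmod{32N^2}.$$

*Proof.* Pairing $j$ with $2N-j$ gives
$$\frac{B_{a+1}}{B_a}=\prod_{\substack{0<j<2N\\2\nmid j}}\frac{2N+j}j=\prod_{\substack{0<j<N\\2\nmid j}}\Big(1+\frac{8N^2}{j(2N-j)}\Big).$$
There are $N/2$ factors and $B_a$ is odd, so the first congruence follows.

Here $\ell=0$, so (2.2) gives $(S_{2N}+S_N)/N^2=B_a\Psi(N)$ with $\Psi=\Phi/X\in4\mathbb Z_2[[X]]$. Modulo $32$ this is independent of $a\ge3$. It remains to check $a=1,2,3$, which is immediate from
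$$S_2=3,\qquad S_4=29,\qquad S_8=4707,\qquad S_{16}=209295261.\qquad∎$$

*Proof of Theorem 1.4.* As in [S10, §3], we average over $m$. For $m\in\mathbb Z_p$ with $m^{p-1}=1$, put
$$E_d(a)=\sum_{p^a\le k<p^{a+2}}\frac{\binom{2k}{k+d}}{m^k}.$$
Then
$$\Sigma_{a,d}=\frac1{p-1}\sum_mm^vE_d(a),\qquad\Sigma_a=\Sigma_{a,0}-\Sigma_{a,1}.$$
Summing $\binom{2k+2}{k+1+d}=\binom{2k}{k+d+1}+2\binom{2k}{k+d}+\binom{2k}{k+d-1}$ against $m^{-k}$ gives
$$E_{d+1}=(m-2)E_d-E_{d-1}+\binom{2p^{a+2}}{p^{a+2}+d}-\binom{2p^a}{p^a+d}.\tag{4.2}$$
Since $E_{-1}=E_1$, the case $d=0$ yields
$$E_1=\frac{m-2}2E_0+(B_{a+2}-B_a),\qquad E_0-E_1=\frac{4-m}2E_0-(B_{a+2}-B_a).\tag{4.3}$$
For $N=p^a>1$ and $0<d<p$ we also have
$$\binom{2N}{N+d}=2B_a\frac{N(N-1)\cdots(N-d+1)}{(N+1)\cdots(N+d)}\equiv(-1)^{d-1}\frac{2N}d\pmod{pN}.\tag{4.4}$$

*Case* 1: $p$ is odd. We describe $E_0(a)=S_{p^{a+2}}-S_{p^a}$.

(a) Suppose $\varepsilon=\pm1$. By (2.2),
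$$E_0(a)=p^{a+1}B_{a+1}\Phi(p^{a+1})+\varepsilon p^aB_a\Phi(p^a).$$
So $p^{a+1}\mid E_0(a)$, and $E_0(a)/p^{a+1}\equiv(p+\varepsilon)\ell/p\pmod{p^2}$ for $a\ge1$.

(b) Suppose $\varepsilon=0$ and $p\ge5$, so that $p\mid4-m$. By Lemma 4.1, $E_0(a)/p^a$ is integral, and it is constant modulo $p^2$ for $a\ge1$.

(c) Suppose $p=3$ and $m=1$. Then $3^{2a}\mid S_{3^a}$ by (2.2). So $3^{2a}\mid E_0(a)$, and $E_0(1)\equiv-9\pmod{3^6}$.

By (4.1), the term $B_{a+2}-B_a$ in (4.3) is divisible by $p^{a+1}$, and by $p^{a+3}$ if $a\ge1$. In (a) and (b), therefore, $(E_0-E_1)/p^{a+1}$ is integral, and constant modulo $p^2$ for $a\ge1$. In (c), the contribution of $m=1$ to $\Sigma_a/3^{a+1}$ is integral, and for $a\ge1$ it is congruent to
$$\frac{E_0(a)}{4\cdot3^a}\equiv-3\delta_{a,1}\pmod9.$$
This proves (i).

In each of (a)–(c), $E_0(a)/p^a$ is integral, and constant modulo $p$ for $a\ge1$. By (4.2)–(4.4) and induction on $d$, the same is true of $E_d(a)/p^a$ for $d\le p$.

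Let $p=3$ and $a\ge1$. For $m=-1$, (a) and (4.3) give $3^{a+1}\mid E_0$ and $3^{a+2}\mid E_1$. For $m=1$, both $E_0$ and $E_1$ are divisible by $3^{2a}$. So (ii) holds.

*Case* 2: $p=2$, so $m=1$. For $a=0$ we have $\Sigma_0=8$, $\Sigma_{0,0}=28$ and $\Sigma_{0,1}=20$. For $N=2^a>1$, Lemma 4.2 gives
$$E_0(a)\equiv-8N^2\pmod{32N^2},\qquad B_{a+2}-B_a\equiv8N^2\delta_{a,1}\pmod{16N^2}.$$
By (4.3),
$$\frac{\Sigma_a}{4N^2}\equiv1+2\delta_{a,1}\pmod4,$$
which proves (i). Moreover $8N^2\mid E_0$ and $4N^2\mid E_1$, and (4.2) and (4.4) give $2N\mid E_2$. This proves (ii). ∎
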